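\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand\qed{\hfill$\Box$\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Coagulation, Degenerate Diffusion\\ and the Threshold for Gelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
The Smoluchowski equation with diffusion describes Brownian particles that merge in pairs. When the coagulation propensity has degree $\lambda$ and the diffusion rate of a particle of mass $n$ is $n^{-\phi}$, the known proofs of mass conservation in dimension $d\ge2$ require $\lambda+\phi\le1$. We remove this restriction for the product propensity $(nm)^\alpha$. For every $\phi\ge0$ and in every dimension, mass is conserved for all admissible initial data if and only if $\alpha\le1/2$, exactly as in the spatially homogeneous equation. The main new tool is a quadratic Lyapunov functional, whose monotonicity rests on a sharp cubic inequality for Bernstein functions. By an entropy argument, we also prove mass conservation under arbitrary diffusion rates for a class of propensities that includes $n^\eta+m^\eta$ with $\eta\le3/8$. Finally, when $\lambda+\phi>1$ and the data are large, most of the conserved mass drifts to infinite size as time becomes large. These results answer questions of Yaghouti, Rezakhanlou and Hammond.

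\section{Introduction}

Particles that are suspended in a fluid and stick together on meeting form ever larger clusters, and large clusters move slowly. A basic question about any model of this process is whether clusters of infinite size can appear in finite time. In Smoluchowski's model, the density $f_n(x,t)$ of clusters of mass $n$ at $x\in\R^d$ evolves according to
\begin{equation}\label{pde}
\frac{\partial f_n}{\partial t}=D(n)\Delta f_n+Q_n(f),\qquad f_n(\cdot,0)=h_n,
\end{equation}
where $Q_n=Q_n^+-Q_n^-$ and
\begin{equation}\label{Q}
Q_n^+(f)=\int\beta(m,n-m)f_mf_{n-m}\,dm,\qquad
Q_n^-(f)=2f_n\int\beta(n,m)f_m\,dm .
\end{equation}
We treat the discrete and the continuous equation together. The mass ranges over a set $E$ that is either $\{1,2,\dots\}$ or $[1,\infty)$, the symbol $dn$ stands for counting or Lebesgue measure accordingly, and $f_n=0$ for $n\notin E$. Equations of this form were derived from systems of coagulating Brownian particles in \cite{HR1} and \cite{YRH}.

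The total mass
\[
M(t)=\iint nf_n(x,t)\,dn\,dx
\]
is formally constant. It may in fact decrease, because mass can reach infinite size in finite time. This is called gelation. The standard family of propensities in which to study it is
\begin{equation}\label{beta}
\beta(n,m)=\tfrac12\big(n^am^b+n^bm^a\big),\qquad 0\le a\le b<1,\qquad \lambda:=a+b .
\end{equation}
The choice $a=b=\alpha$ gives the product propensity $(nm)^\alpha$. The choice $a=0$, $b=\eta$ gives the sum propensity $n^\eta+m^\eta$, up to a constant that can be removed by scaling $f$. In the spatially homogeneous equation, mass is conserved if $\lambda\le1$ (see \cite{BC}), and gelation occurs if $\lambda>1$ (see \cite{EMP}).

If $D$ is bounded above and away from zero, diffusion does not move this threshold; see \cite{HR2}, \cite{CDF1}, and, for regularity and the borderline propensity $n+m$, \cite{BDF} and \cite{Bo}. Physical diffusion rates, however, tend to zero. The Stokes--Einstein law gives $D(n)=n^{-1/3}$. Mass may then accumulate wherever clusters are large, and a higher density speeds up coagulation. For $D(n)=n^{-\phi}$, the moment bounds of \cite{HR2}, \cite{R1}, \cite{R2} and the duality method of \cite{CDF2} give mass conservation under the condition
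\begin{equation}\label{barrier}
\lambda+\phi\le1
\end{equation}
or its strict form. Comparison of heat kernels, as in \cite{HR2} and \cite{N}, leads to $\phi d/2$ in place of $\phi$, which is a gain only when $d=1$. In particular, none of these results covers $\lambda=1$ with any $\phi>0$.

In the appendix of \cite{YRH}, Yaghouti, Rezakhanlou and Hammond examined the scalings of (\ref{pde}) for the sum propensity, and raised two questions about the regime beyond (\ref{barrier}). Can mass conservation be proved in any part of it? And does it have a physical meaning, in that mass moves to arbitrarily large sizes as $t\to\infty$? They anticipated that an answer to the first question would have to use more than an upper bound on $\beta$.

The main purpose of this article is to determine the gelation threshold for the product propensity and every power-law diffusion rate. We also answer both questions for sum propensities of small degree. Our estimates use the structure of $\beta$, and they need no lower bound on $D$ at infinity.

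We now give our assumptions.

\medskip\noindent{\bf Hypothesis 1.1.} The propensity $\beta$ has the form (\ref{beta}), and $D:E\to(0,\infty)$ is continuous.

\medskip\noindent{\bf Hypothesis 1.2.} The initial data $h\ge0$ are measurable and satisfy
\begin{itemize}
\item $0<M:=\iint nh_n\,dn\,dx<\infty$;
\item $\sup_{n,x}n^3h_n(x)<\infty$;
\item $I:=\iint|\nabla\sqrt{h_n}|^2\,dn\,dx<\infty$.
\end{itemize}

\noindent{\bf Hypothesis 1.3.} At least one of the following holds.
\begin{itemize}
\item[(i)] The kernel $\big(D(n)+D(m)\big)/(n+m)$ is positive semidefinite on $E$.
\item[(ii)] $\sup_n nD(n)<\infty$.
\end{itemize}

\noindent{\bf Remarks.}
\begin{itemize}
\item Every power law $D(n)=n^{-\phi}$ with $\phi\ge0$ satisfies Hypothesis 1.3. Condition (ii) holds if $\phi\ge1$. Condition (i) holds if $0\le\phi\le1$, a fact known in matrix analysis \cite{K} that we verify in Section 3. Positive combinations of the latter powers also satisfy (i).
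\item The finiteness of $I$ is used only in conjunction with (ii).
\end{itemize}

We write $S_t=e^{t\Delta}$, and adopt the notion of solution used in \cite{HR2}.

\begin{definition}
A measurable function $f\ge0$ is a weak solution of (\ref{pde}) if $Q^\pm(f)$ are integrable over $\{x\in\R^d,\ n\le L,\ t\le T\}$ for all finite $L$ and $T$, and if, for almost every $n$ and all $t\ge0$,
\begin{equation}\label{mild}
f_n(t)=S_{D(n)t}h_n+\int_0^tS_{D(n)(t-s)}Q_n(f)(s)\,ds .
\end{equation}
It conserves mass if $M(t)=M(0)$ for all $t\ge0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{T1}
Let $d\ge1$ and $\beta(n,m)=(nm)^\alpha$ with $0\le\alpha<1$. Assume Hypotheses 1.1 and 1.2. Then (\ref{pde}) has a unique weak solution. If $\alpha\le1/2$ and Hypothesis 1.3 holds, this solution conserves mass.
\end{theorem}

For propensities of smaller degree, we need neither the product form nor Hypothesis 1.3.

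\begin{theorem}\label{T2}
Let $d\ge1$. Assume Hypotheses 1.1 and 1.2, and suppose that
\begin{equation}\label{ab}
\pi\big(a+b+(b-a)^2\big)<2\cos\frac{\pi(b-a)}2 .
\end{equation}
Then weak solutions of (\ref{pde}) exist, and every weak solution conserves mass.
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item Condition (\ref{ab}) holds whenever $\lambda\le3/8$, because $33\pi/64<1.62$ and $2\cos(3\pi/16)>1.66$. For the product propensity, it reads $\alpha<1/\pi$.
\item Thus the model of the appendix of \cite{YRH}, with $\beta=n^\eta+m^\eta$ and $D=n^{-\phi}$, conserves mass for $\eta\le3/8$ and every $\phi$. We do not claim that (\ref{ab}) is sharp, and we do not settle this model for all $\eta<1$.
\end{itemize}

The third result describes large solutions.

\begin{theorem}\label{T3}
Let $d\ge1$. Assume Hypotheses 1.1 and 1.2, and suppose that $D(n)\le Kn^{-\phi}$ for some $K<\infty$ and $\phi\ge0$. Consider (\ref{pde}) with initial data $\mu h$, where $\mu>0$.
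\begin{itemize}
\item[(i)] If $\lambda>1$ and $\mu$ is sufficiently large, then no weak solution conserves mass.
\item[(ii)] Let $\lambda\le1<\lambda+\phi$. Fix $\e\in(0,1)$ and $\theta>0$ with $\theta(1-\lambda)<1$. If $\mu$ is sufficiently large, then every weak solution that conserves mass satisfies
\begin{equation}\label{drift}
\iint_{n>t^\theta}nf_n(x,t)\,dn\,dx\ge(1-\e)M(0)\qquad\text{for all }t\ge0 .
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item Part (i) is a whole-space version of the gelation theorem of \cite{EMP}. We include it because it has the same proof as part (ii) and shows that Theorem \ref{T1} is sharp.
\item By (\ref{drift}), the moment $\iint n^qf_n\,dn\,dx$ grows at least like $t^{\theta(q-1)}$ for each $q>1$. This is the behaviour that \cite{YRH} compared with weak turbulence, and Theorems \ref{T1} and \ref{T2} supply solutions that exhibit it. In contrast, for the discrete equation with $D=n^{-\phi}$, $\lambda+\phi<1$, $d\ge3$ and rapidly decaying data, these moments are bounded uniformly in time \cite[Theorem 1.1]{HR2}. So the line $\lambda+\phi=1$ does mark a change in long-time behaviour.
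\end{itemize}

Combining Theorems \ref{T1} and \ref{T3}(i), we have

\begin{cor}
Let $d\ge1$, $\beta(n,m)=(nm)^\alpha$ with $0\le\alpha<1$, and $D(n)=n^{-\phi}$ with $\phi\ge0$. The weak solution of (\ref{pde}) conserves mass for all data satisfying Hypothesis 1.2 if and only if $\alpha\le1/2$.
\end{cor}

The rest of the paper is organized as follows. In Section 2, we explain the strategy and reduce Theorem \ref{T1} to four propositions. Section 3 derives the monotonicity of the Lyapunov functional from the cubic inequality, Lemma \ref{cubic}, which is proved in Section 4. Section 5 contains the estimates for uniqueness and for slowly diffusing particles. Theorems \ref{T2} and \ref{T3} are proved in Sections 6 and 7. An appendix recalls the construction of weak solutions.

\section{An outline of the proof of the main theorem}

Hypotheses 1.1 and 1.2 are in force from now on. The first ingredient is standard, and is proved in the appendix.

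\begin{prop}\label{exist}
The equation (\ref{pde}) has a weak solution.
\end{prop}

We write $\rho=\int nf_n\,dn$ for the mass density, and $f^L_n=f_n\one(n\le L)$. We often use the identity
\begin{equation}\label{weak}
\int\psi(n)Q_n(f)\,dn=\iint\beta(n,m)f_nf_m\big[\psi(n+m)-\psi(n)-\psi(m)\big]\,dn\,dm ,
\end{equation}
and the fact that truncation only removes loss terms:
\begin{equation}\label{trunc}
Q_n(f)\le Q_n(f^L)\ \text{ for }n\le L,\qquad Q_n(f^L)\ge0\ \text{ for }n>L .
\end{equation}
The flux of mass past the size $R$ is measured by
\[
F_R(x,t)=\iint\beta(n,m)f_nf_m\big[n\wedge R+m\wedge R-(n+m)\wedge R\big]\,dn\,dm .
\]
The bracket lies between $0$ and $(n\wedge m)\one(n+m>R)$.

\begin{lemma}\label{basic}
Let $f$ be a weak solution, and let $L,T<\infty$.
\begin{itemize}
\item[(a)] The function $\iint\beta f_nf_m\,dn\,dm$ has integral at most $M$ over $\R^d\times[0,\infty)$.
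\item[(b)] The solution is essentially bounded on $\{n\le L,\ t\le T\}$.
\item[(c)] The functions $\iint(n\wedge R)f_n\,dn\,dx$ and $M(t)$ are non-increasing in time, and
\[
M(0)-M(T)=\lim_{R\to\infty}\int_0^T\!\!\int F_R\,dx\,dt .
\]
\item[(d)] If $\beta=(nm)^\alpha$, then $f_n\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$, with a norm that is square integrable over $n\le L$. Moreover, $f_n\in L^2(0,T;H^2)$ for almost every $n$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} For $\psi=\one(n\le L)$, the bracket in (\ref{weak}) is at most $-\one(n,m\le L)$. Integrating (\ref{mild}) over $x$ and $n\le L$, and letting $L\to\infty$, we obtain (a). In particular, $Q^\pm(f)$ are integrable over all masses, and we may use any bounded $\psi$. The choice $\psi=n\wedge R$ gives (c).

For (b), drop $Q_n^-$ from (\ref{mild}). The gain term $Q_n^+$ vanishes for $n<2$ and involves only masses in $[1,n-1]$, so the claim follows by induction on the integer part of $n$.

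For (d), put $U=\int m^\alpha f_m\,dm$. By (a), $U\in L^2(\R^d\times[0,\infty))$, and by (b), $|Q_n(f)|\le C(L,T)U$ for $n\le L$ and $t\le T$. The claims now follow from the $L^2$ theory of the heat equation. For the last one, note that $\nabla h_n=2\sqrt{h_n}\,\nabla\sqrt{h_n}\in L^2$.
\qed

By part (c) and dominated convergence, mass is conserved provided that, for every $T$,
\begin{equation}\label{crit}
\int_0^T\!\!\int\!\!\iint(n\wedge m)\,\beta(n,m)f_nf_m\,dn\,dm\,dx\,dt<\infty .
\end{equation}

Let us explain where (\ref{barrier}) comes from. If $\rho_R$ is the mass density of particles whose size is of order $R$, then these particles contribute about $R^{\lambda-1}\rho_R^2$ to the integrand in (\ref{crit}). The duality method uses only that coagulation preserves mass, and it controls the space-time integral of $R^{-\phi}\rho_R^2$. This suffices precisely when $\lambda+\phi\le1$.

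To go further, we look for a quadratic form that has the size of the integrand in (\ref{crit}) and is decreased by diffusion and coagulation separately. For $\beta=(nm)^\alpha$, we take
\begin{equation}\label{A}
\cA(t)=\int\!\!\iint A(n,m)f_nf_m\,dn\,dm\,dx,\qquad A(n,m)=\frac{(nm)^{1+\alpha}}{n+m}.
\end{equation}

\begin{prop}\label{lyap}
Let $\beta=(nm)^\alpha$ with $\alpha\le1/2$, and assume Hypothesis 1.3(i). Then every weak solution satisfies $\cA(t)\le\cA(0)<\infty$ for all $t\ge0$.
\end{prop}

Hypothesis 1.3(i) is what makes diffusion decrease $\cA$. It is less clear that coagulation should do so. The function $A(\cdot,l)$ is superadditive on masses much smaller than $l$, so individual collisions can increase $\cA$. Their total effect nevertheless has a sign.

\begin{lemma}\label{cubic}
Let $0\le\alpha\le1/2$, and let $u$ be a finite non-negative measure with compact support in $(0,\infty)$. Then
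\begin{equation}\label{cubiceq}
\iiint l\left[\frac{(n+m)^{1+\alpha}}{n+m+l}-\frac{n^{1+\alpha}}{n+l}-\frac{m^{1+\alpha}}{m+l}\right]u(dn)\,u(dm)\,u(dl)\le0 .
\end{equation}
\end{lemma}

Hypothesis 1.3(i) fails for $D=n^{-\phi}$ when $\phi>1$. In that case, we show instead that the diffusion terms are an integrable perturbation of the homogeneous equation at almost every point of space. The starting point is a contraction property of the Hellinger distance, which also yields uniqueness. We write $\|\cdot\|$ for the norm of $L^2(dn\,dx)$.

\begin{prop}\label{hell}
Let $\beta=(nm)^\alpha$, and let $f$ and $g$ be weak solutions with initial data $h$ and $k$, both satisfying Hypothesis 1.2. Then, for all $t\ge0$,
\[
\big\|\sqrt{f(t)}-\sqrt{g(t)}\big\|\le\big\|\sqrt h-\sqrt k\big\| .
\]
\end{prop}

Comparing a solution with its own translates, and keeping the dissipation in this inequality, we shall obtain

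\begin{prop}\label{lap}
Let $\beta=(nm)^\alpha$, and assume Hypothesis 1.3(ii). Then, for every weak solution and every $T$,
\[
\int_0^T\!\!\iint nD(n)|\Delta f_n|\,dn\,dx\,dt<\infty .
\]
\end{prop}

The two mechanisms meet exactly at $\phi=1$.

\medskip\noindent{\bf Proof of Theorem \ref{T1}.} Existence and uniqueness follow from Propositions \ref{exist} and \ref{hell}. Let $\alpha\le1/2$. Under Hypothesis 1.3(i), Proposition \ref{lyap} gives (\ref{crit}), because $(n\wedge m)(nm)^\alpha\le2A(n,m)$.

Under Hypothesis 1.3(ii), we argue at each point of space as in the homogeneous theory \cite{BC}. By Proposition \ref{lap}, the function
\[
\rho^*(x)=\int n\Big(h_n(x)+\int_0^TD(n)|\Delta f_n(x,t)|\,dt\Big)dn
\]
is integrable. Integrate (\ref{pde}) in time and against $(n\wedge R)\,dn$. For each $t\le T$ and almost every $x$, this gives
\[
\int(n\wedge R)f_n(x,t)\,dn+\int_0^tF_R(x,s)\,ds\le\rho^*(x).
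\]
Hence $\rho\le\rho^*$ almost everywhere in $\R^d\times[0,T]$. Since $(n\wedge m)(nm)^\alpha\le nm$, we deduce that, for almost every $x$,
\[
\int_0^T\!\!\iint(n\wedge m)\beta(n,m)f_nf_m\,dn\,dm\,dt\le T\rho^*(x)^2<\infty .
\]
For such $x$, the integral $\int_0^TF_R(x,t)\,dt$ tends to zero as $R\to\infty$. It is dominated by $\rho^*(x)$, so Lemma \ref{basic}(c) gives $M(T)=M(0)$.
\qed

\section{A Quadratic Lyapunov Functional}

In this section, we derive Proposition \ref{lyap} from Lemma \ref{cubic}, and check that it applies to power laws.

\medskip\noindent{\bf Proof of Proposition \ref{lyap}.} Since $(nm)^\alpha\le(n+m)/2$, we have $A(n,m)\le nm/2$. The initial mass density is bounded and integrable, so $\cA(0)<\infty$.

Let $\cA_L$ be the functional (\ref{A}) evaluated at $f^L$. By Lemma \ref{basic}(d), it is absolutely continuous in time, and
\begin{align*}
\frac{d\cA_L}{dt}={}&-\int\!\!\iint_{n,m\le L}A(n,m)\big(D(n)+D(m)\big)\nabla f_n\cdot\nabla f_m\,dn\,dm\,dx\\
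&+2\int\!\!\iint_{n,l\le L}A(n,l)\,Q_n(f)\,f_l\,dn\,dl\,dx .
\end{align*}
The kernel in the first term is $(nm)^{1+\alpha}(D(n)+D(m))/(n+m)$. It is continuous and positive semidefinite, so this term is non-positive.

By (\ref{trunc}), the inner integral in the second term is at most
\[
\iint A(n,l)\,Q_n(f^L)\,f^L_l\,dn\,dl ,
\]
where $n$ now ranges over all of $E$. By (\ref{weak}), this is the left-hand side of (\ref{cubiceq}) for the measure $u(dn)=n^\alpha f_n^L(x,t)\,dn$. So the second term is also non-positive. Thus $\cA_L(t)\le\cA(0)$, and we let $L\to\infty$.
\qed

\begin{lemma}
If $0\le\phi\le1$, then $D(n)=n^{-\phi}$ satisfies Hypothesis 1.3(i).
\end{lemma}

\noindent{\bf Proof.} The kernel $(n+m)^{-1}=\int_0^\infty e^{-pn}e^{-pm}\,dp$ is positive semidefinite, which settles $\phi=0$. For each $s\ge0$, the kernel
\[
\frac1{n+m}\Big(\frac1{n+s}+\frac1{m+s}\Big)=\frac1{(n+s)(m+s)}\Big(1+\frac{2s}{n+m}\Big)
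\]
is therefore positive semidefinite as well. The case $s=0$ settles $\phi=1$. For $0<\phi<1$, we use that $n^{-\phi}$ is a positive multiple of $\int_0^\infty(n+s)^{-1}s^{-\phi}\,ds$.
\qed

\section{Proof of Lemma \ref{cubic}}

Denote the left-hand side of (\ref{cubiceq}) by $-\Theta$. It is continuous in $\alpha$, so we may assume that $0<\alpha\le1/2$ and $u\ne0$. We must show that $\Theta\ge0$.

We use the Bernstein function
\[
B(p)=\int(1-e^{-pn})\,u(dn),\qquad p>0,
\]
which is the classical tool for the constant propensity; see \cite{MP}. In effect, $\Theta$ pairs $B$ with a derivative of order $2+\alpha$ of $B^2$. The borderline case is $\alpha=1/2$ and $B(p)=\sqrt p$, for which $B^2$ is linear. The idea is to expand around a power of $p$ and to control the third-order error by the concavity of $B$.

\medskip\noindent{\bf Step 1.} Let $\nu=2u((0,\infty))\,u-u*u$. This is a finite signed measure with compact support in $(0,\infty)$, and
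\[
B(p)^2=\int(1-e^{-pn})\,\nu(dn),\qquad
\Theta=\iint\frac{l\,n^{1+\alpha}}{n+l}\,\nu(dn)\,u(dl).
\]
Define
\[
P(s)=\int_0^\infty B(p)B(sp)^2\,p^{-2-\alpha}\,dp,\qquad s>0 .
\]
Since $p^jB^{(j)}(p)=O(p\wedge1)$ for each $j\ge0$, the function $P$ is smooth and may be differentiated under the integral sign. We write
\[
\cR P(s)=P(s)-P(1)-(s-1)P'(1)-\tfrac12(s-1)^2P''(1)
\]
for its Taylor remainder at $s=1$, and use the same notation for other functions of $s$.

Put $\omega(y)=1-y+y^2/2-e^{-y}$, which is positive for $y>0$, and
\[
c_\alpha=\int_0^\infty\omega(y)\,y^{-3-\alpha}\,dy\in(0,\infty).
\]
The remainder of $s\mapsto1-e^{-spn}$ is $e^{-pn}\omega((s-1)pn)$. Its integral against $(s-1)^{-3-\alpha}ds$ over $(1,\infty)$ equals $c_\alpha(pn)^{2+\alpha}e^{-pn}$. Moreover,
\[
\int_0^\infty B(p)e^{-pn}\,dp=\int\frac l{n(n+l)}\,u(dl).
\]
Hence
\begin{equation}\label{rep}
\int_1^\infty\frac{\cR P(s)}{(s-1)^{3+\alpha}}\,ds=c_\alpha\Theta .
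\end{equation}
The use of Fubini's theorem is justified by the same computation with $|\nu|$ in place of $\nu$.

\medskip\noindent{\bf Step 2.} Set
\[
\sigma=\frac{1+\alpha}3\le\frac12,\qquad G(y)=e^{-\sigma y}B(e^y),\qquad\tau=\log s .
\]
The function $G$ is positive, and it decays exponentially at $\pm\infty$ together with all its derivatives. Since $B$ is concave and $B(0)=0$, we have $pB'\le B$, and so
\begin{equation}\label{slope}
G'/G\le1-\sigma .
\end{equation}
The substitution $p=e^y$ gives $P(s)=s^{2\sigma}\int G(y)G(y+\tau)^2\,dy$. We apply the identity
\[
v^2w=\tfrac23v^3+\tfrac13w^3-\tfrac13(v-w)^2(2v+w)
\]
with $v=G(y+\tau)$ and $w=G(y)$, and find that
\[
P(s)=s^{2\sigma}\big(P(1)-Z(\tau)\big),\qquad Z(\tau)=\frac13\int(v-w)^2(2v+w)\,dy .
\]
As $\tau\to0$, we have $Z(\tau)=J\tau^2+O(\tau^3)$, where $J=\int G\,(G')^2\,dy$. The second-order Taylor polynomial of $s^{2\sigma}Z(\log s)$ at $s=1$ is thus $J(s-1)^2$.

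Because $0<2\sigma\le1$, the function $s^{2\sigma}$ has a non-negative third derivative, so its remainder is non-negative for $s\ge1$. Therefore,
\begin{equation}\label{rem1}
\cR P(s)\ge J(s-1)^2-s^{2\sigma}Z(\tau)\qquad\text{for }s\ge1 .
\end{equation}

\noindent{\bf Step 3.} We claim that, for all $v,w>0$,
\begin{equation}\label{twopt}
\tfrac13(v-w)^2(2v+w)\le\tfrac49\big(v^{3/2}-w^{3/2}\big)^2\Big(1+\tfrac15\log_+\frac vw\Big).
\end{equation}
Let $z=\sqrt{v/w}\ne1$. The ratio of the left-hand side to $\frac49(v^{3/2}-w^{3/2})^2$ is
\[
\frac{3(z+1)^2(2z^2+1)}{4(z^2+z+1)^2}=1+\frac{(z-1)(2z^3+6z^2+3z+1)}{4(z^2+z+1)^2}.
\]
This is at most $1$ when $z<1$. When $z>1$, it is at most $1+\frac45\frac{z-1}{z+1}$, because
\[
16(z^2+z+1)^2-5(z+1)(2z^3+6z^2+3z+1)=z^2(6z^2-8z+3)+12z+11>0 .
\]
The inequality $\log z\ge2(z-1)/(z+1)$ for $z\ge1$ now gives (\ref{twopt}).

We return to $v=G(y+\tau)$ and $w=G(y)$, with $\tau\ge0$. By (\ref{slope}), $\log_+(v/w)\le(1-\sigma)\tau$. By the Cauchy--Schwarz inequality,
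\[
\tfrac49\big(v^{3/2}-w^{3/2}\big)^2=\Big(\int_y^{y+\tau}\sqrt G\,G'\Big)^2\le\tau\int_y^{y+\tau}G\,(G')^2 .
\]
Integrating (\ref{twopt}) over $y$, we obtain
\[
Z(\tau)\le J\tau^2\Big(1+\frac{(1-\sigma)\tau}5\Big)\le J\tau^2\Big(1+\frac\tau{10}\Big)s^{1-2\sigma},
\]
where the last step uses $\frac{1-\sigma}5=\frac1{10}+\frac{1-2\sigma}{10}$ and $1+(1-2\sigma)\tau\le s^{1-2\sigma}$. From (\ref{rem1}), it follows that
\begin{equation}\label{rem2}
\cR P(s)\ge J\,s\,q(\tau),\qquad q(\tau)=e^\tau-2+e^{-\tau}-\tau^2-\frac{\tau^3}{10}.
\end{equation}

\noindent{\bf Step 4.} By (\ref{rep}) and (\ref{rem2}), it remains to show that
\begin{equation}\label{last}
\int_1^\infty\frac{s\,q(\log s)}{(s-1)^{3+\alpha}}\,ds\ge0 .
\end{equation}
The function
\[
\frac{q(\tau)}{\tau^3}=-\frac1{10}+\frac\tau{12}+\frac{\tau^3}{360}+\cdots
\]
is increasing. So $q$ changes sign exactly once on $(0,\infty)$, from negative to positive, at some point $\tau_0<6/5$. Consequently,
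\[
(s-1)^{1/2-\alpha}q(\log s)\ge(e^{\tau_0}-1)^{1/2-\alpha}q(\log s)\qquad\text{for all }s>1,
\]
and it suffices to prove (\ref{last}) for $\alpha=1/2$.

In that case, the integral equals $\int_0^\infty\Omega(\tau)q(\tau)\,d\tau$, where
\[
\Omega(\tau)=\frac{e^{2\tau}}{(e^\tau-1)^{7/2}}=\frac{e^{\tau/4}}{(2\sinh(\tau/2))^{7/2}} .
\]
These two expressions show that $e^{-3\tau/2}\le\Omega(\tau)\le e^{\tau/4}\tau^{-7/2}$. For the positive part of $q$, we get
\[
\int_0^\infty\Omega\,q_+\,d\tau\ge\int_0^\infty e^{-3\tau/2}q\,d\tau=2-\frac43+\frac25-\frac{16}{27}-\frac{16}{135}=\frac{16}{45}.
\]
For the negative part,
\[
\int_0^\infty\Omega\,q_-\,d\tau\le e^{3/10}\int_0^{6/5}\tau^{-1/2}\Big(\frac1{10}-\frac\tau{12}\Big)d\tau=\frac2{15}\,e^{3/10}\sqrt{\frac65}<\frac15 .
\]
Since $16/45>1/5$, this proves (\ref{last}), and with it the lemma.
\qed

\noindent{\bf Remark.} The inequality (\ref{cubiceq}) is false for every $\alpha\in(1/2,1)$. Otherwise the argument of Section 3, applied with $D=1$ and compactly supported data, would contradict Theorem \ref{T3}(i).

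\section{Bounds on the Spatial Derivatives}

In this section, $\beta=(nm)^\alpha$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$.

\medskip\noindent{\bf Proof of Proposition \ref{hell}.} Put $w=\sqrt{fg}$, and let $U$, $V$ and $W$ denote the integrals of $f_n$, $g_n$ and $w_n$ against $n^\alpha dn$. By Lemma \ref{basic}(a), $U$ and $V$ are square integrable in $(x,t)$. So is $W$, because $W^2\le UV$.

Fix $n$ and $T$, and set $F=f_n+\e$ and $G=g_n+\e$ with $\e>0$. By parts (b) and (d) of Lemma \ref{basic}, the chain rule applies to $(\sqrt F-\sqrt G)^2$. It gives
\begin{equation}\label{chain}
\Big[\,\big\|\sqrt F-\sqrt G\big\|_2^2\,\Big]_0^T+\cD_n^\e=\int_0^T\!\!\int\Big[Q_n(f)\Big(1-\sqrt{\tfrac GF}\Big)+Q_n(g)\Big(1-\sqrt{\tfrac FG}\Big)\Big]dx\,dt,
\end{equation}
where
\[
\cD_n^\e=\frac{D(n)}2\int_0^T\!\!\int\sqrt{FG}\,\big|\nabla\log(F/G)\big|^2\,dx\,dt .
\]
For the gain terms, the inequality of the means and the Cauchy--Schwarz inequality yield
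\[
Q_n^+(f)\sqrt{G/F}+Q_n^+(g)\sqrt{F/G}\ge2\sqrt{Q_n^+(f)Q_n^+(g)}\ge2Q_n^+(w).
\]
For the loss terms,
\[
Q_n^-(f)\sqrt{G/F}\le2n^\alpha U\sqrt{f_n(g_n+\e)} ,
\]
and similarly for $g$. The last expression is dominated by a multiple of $U\sqrt{f_n}$, which is integrable. Also $|\sqrt F-\sqrt G|\le|\sqrt{f_n}-\sqrt{g_n}|$. We let $\e\to0$ along a fixed sequence, and write $\cD_n=\limsup\cD_n^\e$. Then (\ref{chain}) becomes
\begin{align*}
\Big[\,\big\|\sqrt{f_n}-\sqrt{g_n}\big\|_2^2\,\Big]_0^T+\cD_n\le\int_0^T\!\!\int\Big[&Q_n(f)+Q_n(g)-2Q_n^+(w)\\
&+2n^\alpha(U+V)w_n\Big]dx\,dt .
\end{align*}
The integral over $n$ of the bracket on the right is
\[
-U^2-V^2-2W^2+2(U+V)W=-(U-W)^2-(V-W)^2\le0 .
\]
We conclude that
\begin{equation}\label{diss}
\big\|\sqrt{f(T)}-\sqrt{g(T)}\big\|^2+\int\cD_n\,dn\le\big\|\sqrt h-\sqrt k\big\|^2 .
\end{equation}
\qed

\noindent{\bf Proof of Proposition \ref{lap}.} Let $K=\sup_nnD(n)$. We apply (\ref{diss}) to the translate $g_n(x,t)=f_n(x+ye_j,t)$, where $y>0$ and $e_j$ is a coordinate vector. The right-hand side is then at most $y^2\|\partial_j\sqrt h\|^2$. Dividing by $y^2$ and letting $y\to0$, we see that $\|\partial_j\sqrt{f(t)}\|\le\|\partial_j\sqrt h\|$. Thus, for all $t$ and $y$,
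\begin{equation}\label{fisher}
\big\|\nabla\sqrt{f(t)}\big\|^2\le I,\qquad\big\|\sqrt{f(t)}-\sqrt{g(t)}\big\|^2\le y^2I,\qquad\int\cD_n\,dn\le y^2I .
\end{equation}

With $F$ and $G$ as before, we have the identity
\[
\nabla f_n-\nabla g_n=\sqrt{FG}\,\nabla\log(F/G)+2\big(\sqrt F-\sqrt G\big)\big(\nabla\sqrt F+\nabla\sqrt G\big).
\]
Integrate its modulus over the product of a ball and $[0,T]$, and apply the Cauchy--Schwarz inequality to each term. Note that $|\nabla\sqrt F|\le|\nabla\sqrt{f_n}|$, and that $g_n$ is a translate of $f_n$. Letting first $\e\to0$, and then the ball increase to $\R^d$, we obtain
\begin{align*}
\int_0^T\|\nabla f_n-\nabla g_n\|_1\,dt\le{}&\Big(\frac{2\cD_n}{D(n)}\Big)^{1/2}\Big(\int_0^T\|f_n\|_1\,dt\Big)^{1/2}\\
&+4\int_0^T\big\|\sqrt{f_n}-\sqrt{g_n}\big\|_2\,\big\|\nabla\sqrt{f_n}\big\|_2\,dt .
\end{align*}
We multiply by $nD(n)$ and integrate over $n$. In the first term we use $n^2D(n)\le Kn$, and in the second $nD(n)\le K$. By the Cauchy--Schwarz inequality and (\ref{fisher}),
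\[
\int nD(n)\int_0^T\|\nabla f_n-\nabla g_n\|_1\,dt\,dn\le y\big(\sqrt{2KTMI}+4KTI\big).
\]
By Lemma \ref{basic}(d), $(\nabla g_n-\nabla f_n)/y$ converges to $\partial_j\nabla f_n$ in $L^2(\R^d\times[0,T])$ as $y\to0$, for almost every $n$. Fatou's lemma and a sum over $j$ complete the proof.
\qed

\section{Entropy}

In this section, we prove Theorem \ref{T2}. A convex function of a single density $f_n$ is dissipated by diffusion whatever the value of $D(n)$. Functionals of this type were used in \cite{LM1} and \cite{MR} to construct solutions for monotone propensities. Here we weight an entropy by mass, and take it relative to the profile $n^{-1-\lambda}$. This is the density at which particles of comparable size collide at a rate of order one. The computation follows a tracer particle that survives its collisions, in the spirit of \cite{HR2}.

\begin{lemma}\label{ent}
Assume (\ref{ab}). There is a constant $c>0$ with the following property. Let $f\ge0$ be a bounded measurable function on $E$ with bounded support, and put $\ell_n=\log_+(n^{1+\lambda}f_n)$. Then
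\[
\int n\ell_nQ_n(f)\,dn\le-\frac c2\iint(n\wedge m)\beta(n,m)f_nf_m\,dn\,dm+\frac2{1-b}\int nf_n\,dn .
\]
\end{lemma}

\noindent{\bf Proof. Step 1.} By (\ref{weak}) and symmetry, the left-hand side equals $X_{a,b}+X_{b,a}$, where
\[
X_{a,b}=\iint n^{1+a}m^bf_nf_m(\ell_{n+m}-\ell_n)\,dn\,dm .
\]
We claim that, for $g,g'\ge0$ and $0<\kappa\le1$,
\begin{equation}\label{logineq}
g(\log_+g'-\log_+g)\le\kappa(g'-1)_+-(g-1)_++g\log(1/\kappa).
\end{equation}
Indeed, put $G=g\vee1$ and $G'=g'\vee1$. The inequality $\log z\le z-1$ gives
\[
\log\frac{G'}G\le\frac{\kappa G'-G}G+\log\frac1\kappa\le\frac{\kappa(g'-1)_+-(g-1)_+}G+\log\frac1\kappa .
\]
We multiply by $g$, and note that $g/G\le1$, with equality whenever $(g-1)_+>0$. This proves (\ref{logineq}).

Write $g_n=n^{1+\lambda}f_n$ and $p_n=(g_n-1)_+$, so that $n^{1+a}f_n=n^{-b}g_n$. We apply (\ref{logineq}) with $g=g_n$, $g'=g_{n+m}$ and $\kappa=(n/(n+m))^b$. With this choice, the first two terms on the right nearly cancel after integration:
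\begin{align*}
\int n^{-b}(\kappa p_{n+m}-p_n)\,dn&=\int\big((n+m)^{-b}p_{n+m}-n^{-b}p_n\big)\,dn\\
&\le-\int_{n\le m}n^{-b}p_n\,dn\le-\int_{n\le m}n^{1+a}f_n\,dn+\frac{m^{1-b}}{1-b}.
\end{align*}
Therefore,
\[
X_{a,b}\le-\iint n^{1+a}m^bf_nf_m\Big[\one(n\le m)-b\log\Big(1+\frac mn\Big)\Big]dn\,dm+\frac1{1-b}\int mf_m\,dm .
\]
The same bound holds with $a$ and $b$ exchanged.

\medskip\noindent{\bf Step 2.} Set $v_n=n^{(1+\lambda)/2}f_n$, $\sigma=(1+a-b)/2$ and $\sigma'=1-\sigma$, so that $0<\sigma\le\sigma'<1$. With $s=\log(m/n)$, we have
\[
n^{1+a}m^bf_nf_m=e^{-\sigma s}v_nv_m,\qquad n^{1+b}m^af_nf_m=e^{-\sigma's}v_nv_m .
\]
Symmetrizing in $n$ and $m$, we find that
\begin{equation}\label{sym}
X_{a,b}+X_{b,a}\le-\frac12\iint(k_{\sigma,b}+k_{\sigma',a})(s)\,v_nv_m\,dn\,dm+\frac2{1-b}\int nf_n\,dn,
\end{equation}
where
\[
k_{\sigma,b}(s)=e^{-\sigma|s|}-b\big[e^{-\sigma s}\log(1+e^s)+e^{\sigma s}\log(1+e^{-s})\big].
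\]
(In the discrete case, a non-positive diagonal term has been dropped.)

For $\zeta=\sigma+i\xi$, we have the classical formula
\[
\int_0^\infty r^{-\zeta-1}\log(1+r)\,dr=\frac\pi{\zeta\sin\pi\zeta}.
\]
Put $\Sigma=\sin\pi\sigma=\sin\pi\sigma'=\cos(\pi(b-a)/2)$. Since $\Sigma\le\pi\sigma$,
\[
|\sin\pi\zeta|^2=\Sigma^2+\sinh^2\pi\xi\ge\Sigma^2|\zeta|^2/\sigma^2 .
\]
The Fourier transform of $k_{\sigma,b}$ thus satisfies
\[
\hat k_{\sigma,b}(\xi)=\frac{2\sigma}{\sigma^2+\xi^2}-2b\,{\rm Re}\,\frac\pi{\zeta\sin\pi\zeta}\ge\frac{2\sigma}{\sigma^2+\xi^2}\Big(1-\frac{\pi b}\Sigma\Big),
\]
and the analogous bound holds for $k_{\sigma',a}$.

Now $b\sigma'+a\sigma=\frac12(a+b+(b-a)^2)$, so (\ref{ab}) says that $\pi(b\sigma'+a\sigma)<\Sigma$. In particular, $\pi a<\Sigma$. Since also
\[
\frac{\sigma'}{\sigma'^2+\xi^2}\ge\frac\sigma{\sigma'}\cdot\frac\sigma{\sigma^2+\xi^2},
\]
we obtain
\[
\hat k_{\sigma,b}+\hat k_{\sigma',a}\ge c\,\frac{2\sigma}{\sigma^2+\xi^2},\qquad c=\frac1{\sigma'}\Big(1-\frac{\pi(b\sigma'+a\sigma)}\Sigma\Big)>0 .
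\]
Hence $k_{\sigma,b}+k_{\sigma',a}-ce^{-\sigma|\cdot|}$ is a positive definite function, and we may replace the kernel in (\ref{sym}) by $ce^{-\sigma|s|}$. Finally,
\[
e^{-\sigma|s|}v_nv_m=(n\wedge m)^{1+a}(n\vee m)^bf_nf_m\ge(n\wedge m)\beta(n,m)f_nf_m .
\]
\qed

\noindent{\bf Proof of Theorem \ref{T2}.} Existence is Proposition \ref{exist}. Let $f$ be any weak solution. Put $\Psi(g)=\int_0^g\log_+r\,dr$ and
\[
H_L(t)=\iint_{n\le L}n^{-\lambda}\Psi\big(n^{1+\lambda}f_n(x,t)\big)\,dn\,dx\ge0 .
\]
Since $\Psi(g)\le g\log_+g$ and $n^{1+\lambda}h_n$ is bounded, we have $H_L(0)\le CM$ for a constant $C$ that does not depend on $L$.

For $n\le L$, the density $f_n$ is bounded on $[0,T]$ and solves a heat equation with an integrable source. The function $\Psi$ is convex and vanishes near zero, and $\Psi'$ is Lipschitz. Mollifying in $x$, discarding the non-positive diffusion term and passing to the limit, we obtain
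\[
H_L(T)\le H_L(0)+\int_0^T\!\!\iint n\log_+\big(n^{1+\lambda}f^L_n\big)\,Q_n(f)\,dn\,dx\,dt .
\]
By (\ref{trunc}), we may replace $Q_n(f)$ by $Q_n(f^L)$. Lemma \ref{ent} then gives
\[
\frac c2\int_0^T\!\!\int\!\!\iint(n\wedge m)\beta(n,m)f_n^Lf_m^L\,dn\,dm\,dx\,dt\le CM+\frac{2MT}{1-b}.
\]
Letting $L\to\infty$, we arrive at (\ref{crit}).
\qed

\section{The Growth of Large Particles}

Both parts of Theorem \ref{T3} come from following the mass that lies above a moving threshold $r(t)$. Take $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$, and a positive, strictly increasing $C^1$ function $r$. Set
\[
Y(t)=\iint\chi(x)\,(n-r(t))_+\,f_n(x,t)\,dn\,dx .
\]

\begin{lemma}\label{moving}
Suppose that $D(n)\le Kn^{-\phi}$ with $\phi\ge0$, and that $f$ is a weak solution with $M(T)=M(0)$. Then
\begin{equation}\label{Y}
Y(T)\ge Y(0)-K\|\Delta\chi\|_\infty M(0)\int_0^Tr^{-\phi}\,dt-\frac{\|\chi\|_1}4\int_0^T\frac{\dot r^2}{r^{1+\lambda}}\,dt .
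\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $R>r(T)$. We test (\ref{pde}) against $\chi(x)\psi(n,t)$, where $\psi=n\wedge R-n\wedge r(t)$. This is legitimate by Lemma \ref{basic}(a). Writing $N=\int_{n>r(t)}f_n\,dn$, we find that
\[
\frac d{dt}\iint\chi\psi f_n\,dn\,dx=\iint D(n)\psi f_n\,\Delta\chi\,dn\,dx+\int\chi\big(F_{r(t)}-\dot rN-F_R\big)\,dx .
\]
Since $0\le\psi\le n\one(n>r)$, the first term is at least $-K\|\Delta\chi\|_\infty M(0)r^{-\phi}$. If $n,m>r$, the bracket in the definition of $F_r$ equals $r$, and $\beta(n,m)\ge(nm)^{\lambda/2}\ge r^\lambda$. Hence
\[
F_r-\dot rN\ge r^{1+\lambda}N^2-\dot rN\ge-\frac{\dot r^2}{4r^{1+\lambda}} .
\]
We integrate in time and let $R\to\infty$. The contribution of $F_R$ vanishes in the limit, by Lemma \ref{basic}(c).
\qed

\noindent{\bf Proof of Theorem \ref{T3}.} The initial mass is $\mu M$. Given $\delta\in(0,1)$, choose $\chi$ so that $\iint\chi\,nh_n\,dn\,dx\ge(1-\delta)M$. If $r(0)=\delta$, then $Y(0)\ge(1-2\delta)\mu M$, because all masses are at least $1$.

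For (ii), take $\delta=\e/4$. The assertion is trivial for $t<1$, and for $t\ge1$ it becomes stronger as $\theta$ increases. Since $\phi>1-\lambda$, we may therefore assume that $\theta\phi>1$. Let
\[
r(t)=\delta(1+t/t_0)^\theta .
\]
Then $\int_0^\infty r^{-\phi}dt=\delta^{-\phi}t_0/(\theta\phi-1)$. We choose $t_0$ so small that $r(t)\ge t^\theta$ and that the first error term in (\ref{Y}) is at most $\delta\mu M$ for all $T$. The function $\dot r^2r^{-1-\lambda}$ is a multiple of $(1+t/t_0)^{\theta(1-\lambda)-2}$, so it is integrable on $[0,\infty)$. The second error term is thus bounded independently of $T$ and $\mu$, and it is at most $\delta\mu M$ when $\mu$ is large. Hence $Y(T)\ge(1-\e)\mu M$ for all $T$, which implies (\ref{drift}).

For (i), suppose that mass is conserved. Take $\delta=1/8$ and
\[
r(t)=\delta(1-t/t_0)^{-2/(\lambda-1)},\qquad0\le t<t_0 .
\]
Now $r^{-\phi}\le\delta^{-\phi}$, and $\dot r^2r^{-1-\lambda}$ is constant. Choosing $t_0$ small and then $\mu$ large, we get $Y(T)\ge\mu M/2$ for all $T<t_0$. By Lemma \ref{basic}(c),
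\[
\iint\big(n\wedge r(T)\big)f_n(x,t_0)\,dn\,dx\le\iint\big(n\wedge r(T)\big)f_n(x,T)\,dn\,dx\le\mu M-Y(T).
\]
Letting $T\uparrow t_0$ gives $M(t_0)\le\mu M/2$, a contradiction.
\qed

\section{Appendix: Existence of weak solutions}

We prove Proposition \ref{exist} by the compactness method of Lauren\c cot and Mischler \cite{LM1}, \cite{LM2}. It is short here because the masses are at least $1$ and the data are bounded.

For an integer $R$, we seek a function $f^{(R)}$ that vanishes for $n>R$ and satisfies (\ref{mild}) for $n\le R$. The nonlinearity is locally Lipschitz on the space of bounded integrable functions of $(x,n)$ with $n\le R$. The loss term is $f^{(R)}_n$ times a bounded function. So there is a non-negative local solution. Its total mass is at most $M$, by (\ref{weak}). The proof of Lemma \ref{basic}(b) bounds it on $\{n\le L,\ t\le T\}$, uniformly in $R$. The solution is therefore global. Along a subsequence, $f^{(R)}$ converges weakly-$*$ in $L^\infty$ on each such set to a function $f\ge0$, whose total mass is at most $M$ at almost every time.

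For $n\le L$ and $t\le T$, we have
\[
Q_n^\pm(f^{(R)})\le C(L,T)\int mf_m^{(R)}\,dm ,
\]
and the same bound holds for $f$. Thus the sources are bounded in $L^\infty(0,T;L^1)$. Since $D$ is bounded above and below for $n\le L$, the integral term in (\ref{mild}) is bounded in $L^\infty(0,T;W^{1,1})$ and in $C^{1/2}([0,T];L^1)$, uniformly in $R$ and $n\le L$. It follows that, for every bounded $\psi$ of bounded support,
\begin{equation}\label{avg}
\int\psi(n)f_n^{(R)}\,dn\to\int\psi(n)f_n\,dn\qquad\text{strongly in }L^1_{loc}\big(\R^d\times[0,\infty)\big).
\end{equation}

Because $b<1$ and $\iint_{m>L}m^bf^{(R)}_m\,dm\,dx\le L^{b-1}M$, the convergence (\ref{avg}) also holds for $\psi=n^a$ and $\psi=n^b$. This allows us to pass to the limit in the loss term. For the gain term, tested against a continuous function $\psi(n)$ of bounded support, we approximate $\beta(n,m)\psi(n+m)$ uniformly on a bounded square by finite sums of products, and use (\ref{avg}) together with the uniform bounds.

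Hence, for almost every $n$, the function $f_n\in L^\infty(0,T;L^1)$ solves (\ref{pde}) in the sense of distributions, with an integrable source. By uniqueness for the heat equation, a version of $f$ satisfies (\ref{mild}).
\qed

\end{document}
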